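# A short proof of the Steinberg–van Wyk regularity theorem for ample groupoid algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steinberg and van Wyk determined when the algebra of an ample groupoid over a unital ring is von Neumann regular. We give a short proof from the definitions, with no Hausdorff, countability or commutativity assumption. To solve $aba=a$, we solve it on each finite orbit by averaging a matrix, and combine the solutions by one ring identity and compactness. In the converse direction, a count of partial products replaces the use of locally finite inverse semigroups.

## 1. Introduction

A ring, possibly without identity, is *regular* if for every $a$ there is $b$ with $aba=a$. A space is *quasi-compact* if every open cover has a finite subcover; it need not be Hausdorff. Groupoids are nonempty, and coefficient rings have $1\neq0$.

**Theorem** (Steinberg–van Wyk [SW, Theorem A]). *Let $G$ be an ample groupoid and $R$ a unital ring. Then $RG$ is regular if and only if*

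1. *$R$ is regular;*
2. *$G$ is a directed union of quasi-compact open subgroupoids;*
3. *the order of every finite subgroup of an isotropy group of $G$ is invertible in $R$.*

### Previous work

For groups this is Connell's theorem [C]. Necessary conditions for groupoids were found by Ambily, Hazrat and Li [AHL]. The only proof of the full theorem that I know is that of [SW]. It establishes sufficiency in four stages.

- Birkhoff's theorem shows that the inverse semigroup of compact open bisections is locally finite.
- Group bundles are handled by Weissglass's theorem [W], which rests on Connell's theorem and the structure of finite inverse semigroup algebras.
- Groupoids with constant orbit size are reduced to group bundles by constructing matrix units, following [GPS].
- The general case follows by induction on the number of orbit sizes. This uses the exact sequence of an open invariant set and the closure of regular rings under extensions.

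For necessity, [SW] passes to a unital corner, proves that a certain left ideal is finitely generated, and adapts Connell's argument to bound the fibres of finitely generated subgroupoids. Birkhoff's theorem then gives quasi-compactness.

More recently, Steinberg [S2] showed that (2) and (3) characterize the groupoids of homological dimension zero over $R$. This gives a homological route to necessity, whose key lemma is adapted from [SW].

### What is new

The contribution of this paper is the proof.

**Sufficiency.** One covering argument replaces all four stages. For fixed $a$, each $b$ solves $aba=a$ on some set of orbits. When $G$ is quasi-compact, these sets form a directed open cover of the compact unit space, so one of them is the whole space.

**Necessity.** We keep the invariant function of Connell and [SW], and their deductions of (1) and (3). We obtain invariance on generators only, and get quasi-compactness directly by bounding word lengths. This removes the passage to a corner, the finite generation argument and Birkhoff's theorem.

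The proof occupies Sections 2–4. It quotes nothing beyond the basic properties of ample groupoids listed in Section 2. In particular, Connell's theorem is a special case rather than an input. Section 5 derives the graded and inverse semigroup theorems of [SW].

The tools are classical. The averaging is Maschke's, and the identity that combines solutions is a form of McCoy's lemma [BM]. Passing from pointwise to global solutions by compactness is in the spirit of Pierce [Pi].

## 2. Conventions and two lemmas

An *ample groupoid* is a topological groupoid $G$ whose source and range maps $s,r$ are local homeomorphisms, and whose unit space $X$ is Hausdorff with a basis of compact open sets. Write
$$G_x=s^{-1}(x),\qquad G^x=r^{-1}(x),\qquad G_x^x=G_x\cap G^x .$$
Each $G_x$ is closed and discrete, so points of $G$ are closed.

A *slice* is a compact open bisection, that is, a compact open set on which $s$ and $r$ are injective. Slices form a basis of $G$, include the compact open subsets of $X$, and are closed under products and inverses.

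The ring $RG$ consists of the functions $f=\sum_{i=1}^N c_i1_{U_i}$ on $G$, with $c_i\in R$ and $U_i$ slices, under convolution:
$$(fg)(\gamma)=\sum_{\alpha\beta=\gamma}f(\alpha)g(\beta).$$
Such an $f$ is nonzero at no more than $N$ points of any fibre $G_x$ or $G^x$. For slices $U,V$ we have $1_U1_V=1_{UV}$. If $H$ is an open subgroupoid, then $RH$ is a subring of $RG$.

The first lemma consists of two textbook facts going back to von Neumann; see [G, Chapter 1]. We include the proofs for completeness.

**Lemma 1.**

(a) *If $L$ is a left ideal of a regular ring and $d_1,\dots,d_n\in L$, then some $e\in L$ satisfies $d_ie=d_i$ for all $i$.*

(b) *If $R$ is a regular unital ring, then $M_n(R)$ is regular.*

*Proof.* (a) For $n=0$ take $e=0$. Suppose $e$ works for $d_1,\dots,d_{n-1}$. Put $d=d_n-d_ne\in L$, choose $b$ with $dbd=d$, and let $e'=e+bd-ebd\in L$. For all $i\le n$,
$$d_i-d_ie'=(d_i-d_ie)-(d_i-d_ie)bd=0.$$

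(b) Induct on the number of nonzero columns of $A\in M_n(R)$, the case $A=0$ being trivial. Let $v\ne0$ be the $j$th column. By (a), applied to $L=\sum_i Rv_i$, there is a row $w$ with $vwv=v$. Let $B$ have $j$th row $w$ and zeros elsewhere. Then $A'=A-ABA=(I-vw)A$ has fewer nonzero columns than $A$. So $A'=A'TA'$ for some $T$, and
$$A=ABA+A'TA'\in A\,M_n(R)\,A.\qquad\square$$

When $G$ is not Hausdorff, elements of $RG$ need not be locally constant. However, vanishing on a whole fibre is still an open condition.

**Lemma 2.** *For $u\in RG$, the set $D(u)=\{x\in X: u|_{G_x}\neq0\}$ is closed.*

*Proof.* Write $u=\sum_i c_i1_{U_i}$, and let $\sigma_i\colon s(U_i)\to U_i$ be the inverse of $s|_{U_i}$. Suppose $u|_{G_x}=0$, and put $J=\{i:x\in s(U_i)\}$. For all $y$ sufficiently near $x$:

- $y\in s(U_i)$ exactly when $i\in J$, because each $s(U_i)$ is clopen in $X$;
- $\sigma_i(y)=\sigma_j(y)$ whenever $i,j\in J$ and $\sigma_i(x)=\sigma_j(x)$, because $s(U_i\cap U_j)$ is open.

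Thus $u|_{G_y}=\sum_{i\in J}c_i1_{\{\sigma_i(y)\}}$. Group the terms by the value $\gamma=\sigma_i(x)$. Within a group the points $\sigma_i(y)$ coincide, and the coefficients sum to $u(\gamma)=0$. Hence $u|_{G_y}=0$. $\square$

## 3. Sufficiency

Assume (1)–(3), and fix $a\in RG$. By (2), the finitely many slices in an expression for $a$ lie in one quasi-compact open subgroupoid. This subgroupoid inherits (3), so we may assume that $G$ is quasi-compact. Then $X=s(G)$ is compact. Each $G_x$ is finite, since $G$ is a finite union of slices.

For $x\in X$, let $M_x$ be the ring of matrices over $R$ with rows and columns indexed by $G_x$. Consider the regular representation
$$\pi_x\colon RG\to M_x,\qquad \pi_x(f)_{\alpha,\beta}=f(\alpha\beta^{-1}).$$
It is a ring homomorphism, because the factorizations of $\alpha\beta^{-1}$ are precisely $(\alpha\eta^{-1})(\eta\beta^{-1})$ with $\eta\in G_x$. For $b\in RG$ put
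$$Z_b=\{x\in X:\pi_x(a-aba)=0\}.$$

**The sets $Z_b$ are open.** Let $u=a-aba$. Column $\beta$ of $\pi_x(u)$ lists the values of $u$ on $G_{r(\beta)}$. Therefore
$$X\setminus Z_b=s\bigl(r^{-1}(D(u))\bigr).$$
By Lemma 2, $r^{-1}(D(u))$ is closed in $G$, hence quasi-compact. Its image in the Hausdorff space $X$ is closed.

**The sets $Z_b$ cover $X$.** Fix $x\in X$ and put $A=\pi_x(a)$. By (1) and Lemma 1(b), there is $T\in M_x$ with $ATA=A$. The finite group $\Gamma=G_x^x$ acts on $M_x$ by the ring automorphisms
$$(g\cdot T)_{\alpha,\beta}=T_{\alpha g,\beta g},$$
and this action fixes $A$. By (3), $|\Gamma|$ is a central unit of $R$. So
$$B=|\Gamma|^{-1}\sum_{g\in\Gamma}g\cdot T$$
is $\Gamma$-invariant and satisfies $ABA=A$.

If $\alpha,\beta,\alpha',\beta'\in G_x$ and $\alpha\beta^{-1}=\alpha'\beta'^{-1}$, then $(\alpha',\beta')=(\alpha g,\beta g)$ with $g=\alpha^{-1}\alpha'\in\Gamma$. Hence $B_{\alpha,\beta}=\varphi(\alpha\beta^{-1})$ for a function $\varphi$ on the finite set $F=G_xG_x^{-1}$. Since points are closed, for each $\gamma\in F$ there is a slice $V_\gamma$ with $V_\gamma\cap F=\{\gamma\}$. The element $b=\sum_{\gamma\in F}\varphi(\gamma)1_{V_\gamma}$ satisfies $\pi_x(b)=B$, so $x\in Z_b$.

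**The sets $Z_b$ are directed.** Given $b,c\in RG$, put $d=b+c-bac$. Then
$$a-ada=(a-aba)-(a-aba)ca=(a-aca)-ab(a-aca).$$
The first expression gives $Z_b\subseteq Z_d$, and the second gives $Z_c\subseteq Z_d$.

Since $X$ is compact, $Z_b=X$ for some $b$. For every $\gamma\in G$, the value $(a-aba)(\gamma)$ is the $(\gamma,s(\gamma))$ entry of $\pi_{s(\gamma)}(a-aba)=0$. Thus $aba=a$. $\square$

## 4. Necessity

Assume that $RG$ is regular. Let $c\in R$, and let $W\subseteq X$ be a compact open neighbourhood of a unit $x$. Choose $b$ with $(c1_W)b(c1_W)=c1_W$. Evaluating at $x$ gives $c\,b(x)\,c=c$, which proves (1).

Let $C=U_1\cup\dots\cup U_n$ be a nonempty finite union of slices with $C^{-1}=C$. Then
$$H=\bigcup_{k\ge1}C^k$$
is an open subgroupoid with compact open unit space $K=s(C)=r(C)$. As $C$ varies, these subgroupoids form a directed family with union $G$. So it suffices to show that $H$ is quasi-compact and satisfies (3).

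**An invariant function.** For $x\in X$ and $f\in RG$, put $\varepsilon_x(f)=\sum_{\beta\in G^x}f(\beta)$. Since
$$\varepsilon_x(fg)=\sum_{\alpha\in G^x}f(\alpha)\,\varepsilon_{s(\alpha)}(g),$$
the set $L=\bigcap_{x\in X}\ker\varepsilon_x$ is a left ideal. It contains the elements $d_i=1_{U_i}-1_{r(U_i)}$. Choose $e\in L$ as in Lemma 1(a), and put $f=1_K-e$. Then
$$\sum_{\beta\in G^x}f(\beta)=1\qquad(x\in K).\tag{i}$$

Also $d_if=0$, since $d_i1_K=d_i=d_ie$. For $\gamma\in U_i$ and $\beta\in G^{s(\gamma)}$, this gives $0=(d_if)(\gamma\beta)=f(\beta)-f(\gamma\beta)$. Iterating,
$$f(\gamma\beta)=f(\beta)\qquad(\gamma\in H,\ \beta\in G^{s(\gamma)}).\tag{ii}$$

**Proof of (2).** Write $f$ as a linear combination of $N$ characteristic functions of slices. Let $\gamma\in H$, and write $\gamma=\gamma_k\cdots\gamma_1$ with all $\gamma_j\in C$ and $k\geq1$ minimal. By (i), there is $\beta\in G^{s(\gamma)}$ with $f(\beta)\ne0$. The $k$ arrows
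$$\gamma_1\beta,\quad\gamma_2\gamma_1\beta,\quad\dots,\quad\gamma_k\cdots\gamma_1\beta$$
are distinct, since a repetition would allow us to shorten the word. They lie in the single fibre $G_{s(\beta)}$, and $f$ is nonzero on each of them by (ii). Hence $k\le N$. Therefore $H=C\cup C^2\cup\dots\cup C^N$ is a finite union of slices, and so is quasi-compact.

**Proof of (3).** A finite subgroup $\Gamma\le H_x^x$ acts freely on $G^x$ by left multiplication, and $f$ is constant on its orbits by (ii). Summing (i) orbit by orbit gives $1=|\Gamma|\,t$ for some $t\in R$. So $|\Gamma|$ is invertible in $R$.

This completes the proof of the Theorem. $\square$

## 5. The graded and inverse semigroup versions

Both results in this section are due to [SW]. They are not used above.

Let $\kappa\colon G\to\Delta$ be a continuous cocycle into a discrete group. It grades $\Lambda=RG$, with $\Lambda_h$ spanned by the $1_U$ for slices $U\subseteq\kappa^{-1}(h)$. In particular, $\Lambda_1$ is the algebra of the open subgroupoid $\kappa^{-1}(1)$. The ring $\Lambda$ is *graded regular* if $a\in a\Lambda a$ for every homogeneous $a$.

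**Corollary 3.** *$RG$ is graded regular if and only if $R$ and $\kappa^{-1}(1)$ satisfy (1)–(3).*

*Proof.* By the Theorem, we must show that $\Lambda$ is graded regular exactly when $\Lambda_1$ is regular. If $a\in\Lambda_1$ and $aba=a$, we may replace $b$ by its component in $\Lambda_1$. This proves one direction.

Conversely, let $\Lambda_1$ be regular and let $a=\sum_i c_i1_{U_i}$ with $U_i\subseteq\kappa^{-1}(h)$. Apply Lemma 1(a) to the elements $1_{U_i^{-1}}a$ of the left ideal $\Lambda_{h^{-1}}a$ of $\Lambda_1$. It gives $b\in\Lambda_{h^{-1}}$ with $1_{U_i^{-1}}(a-aba)=0$ for all $i$. Multiplying on the left by $1_{U_i}$ shows that $a-aba$ vanishes on all arrows with range in $\bigcup_i r(U_i)$. Both $a$ and $aba$ vanish on all other arrows. $\square$

For an inverse semigroup $S$, we use the following standard properties of Paterson's universal groupoid $G_S$, which is ample [Pa, S1].

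- There is an injective homomorphism $t\mapsto U_t$ from $S$ to the slices of $G_S$, and the $U_t$ cover $G_S$.
- Every maximal subgroup of $S$ is isomorphic to an isotropy group of $G_S$.
- The map $t\mapsto1_{U_t}$ extends to an isomorphism $RS\cong RG_S$ [S1, Theorem 6.3]. For noncommutative $R$, this follows from the case of $\mathbb Z$ and the isomorphism $R\otimes_{\mathbb Z}\mathbb ZG_S\cong RG_S$ [L, Corollary 2.3].

**Corollary 4.** *$RS$ is regular if and only if $R$ is regular, $S$ is locally finite, and the order of every finite subgroup of $S$ is invertible in $R$.*

*Proof.* Suppose the three conditions hold. The subgroupoids $\bigcup_{t\in T}U_t$, for finite inverse subsemigroups $T$ of $S$, show that $G_S$ satisfies (2).

Let $\gamma\in U_t$ be an isotropy element of prime order $p$. The finite semigroup generated by $t$ contains a cyclic group of some order $q$, with $t^{m+q}=t^m$ for large $m$. The arrows $\gamma^{m+q}$ and $\gamma^m$ lie in the slice $U_{t^m}$ and have the same source, so they are equal. Thus $p$ divides $q$, and $p$ is invertible in $R$. Cauchy's theorem now gives (3), so $RS$ is regular.

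Conversely, suppose $RS$ is regular. The Theorem immediately gives the conditions on $R$ and on finite subgroups. Let $T$ be the subsemigroup generated by a finite set $Y\subseteq S$. By (2), all $U_t$ with $t\in T$ lie in one quasi-compact open subgroupoid $H$. The fibres of $H$ have size at most some $N$.

Number the elements of each fibre of $H$, and form the representations $\pi_x$ of $RH$. The homomorphisms $t\mapsto\pi_x(1_{U_t})$ separate the points of $T$, and take values in the finite set of $0$–$1$ matrices of size at most $N$. Each is determined by its values on $Y$, so only finitely many are distinct. Hence $T$ is finite. (This last count is Birkhoff's argument.) $\square$
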